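\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Good complexifications of leaves]{Good complexifications of leaves of singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the leaves of a closed singular Riemannian foliation on a compact normal homogeneous space have good complexifications in the sense of Totaro. For foliations of round spheres we also obtain a version of the Kempf--Ness theorem in which no group is present.
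\end{abstract}

\maketitle

\section{Introduction}

Following Totaro \cite{Totaro}, a \emph{good complexification} of a closed manifold $L$ is a smooth affine variety $U$ over $\R$ such that $U(\R)$ is diffeomorphic to $L$ and $U(\R)\subset U(\C)$ is a homotopy equivalence. Kulkarni \cite{Kulkarni} and Totaro showed that such a variety imposes strong restrictions on $L$. Totaro raised the problem of deciding which manifolds have one, and asked whether they are related to the manifolds of non-negative curvature. The basic examples are the orbits of a compact Lie group $K$, where one takes the corresponding orbit of $K_\C$ (\cite{Mostow}, \cite{KN}, \cite{Schwarz}). Totaro's further examples, the biquotients and certain manifolds of cohomogeneity one, are also built from compact groups.

Orbit decompositions are special singular Riemannian foliations. Already on round spheres there are infinitely many other ones (\cite{FKM}, \cite{Radeschi}). Their leaves are real algebraic by a theorem of Lytchak and Radeschi \cite{LR}, extended to normal homogeneous spaces by Lin, Mendes and Radeschi \cite{LMR}. These results concern the real points. For the complex points, the classical arguments use the polar decomposition of $K_\C$ and convexity along its one-parameter subgroups, and a foliation provides neither. We show that the conclusion holds nevertheless.

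A \emph{normal homogeneous space} is a quotient $M=G/H$ of a compact connected Lie group with a bi-invariant metric by a closed subgroup. It is the set of real points of the affine variety $M_\C=G_\C/H_\C$.

\begin{thm}\label{main}
Let $\F$ be a singular Riemannian foliation with closed leaves on a normal homogeneous space $M$, and let $L$ be any leaf, regular or singular. Then the Zariski closure of $L$ in $M_\C$ is a good complexification of $L$.
\end{thm}

By \cite{ARclosure}, the theorem applies to the leaf closures of an arbitrary singular Riemannian foliation on $M$. It covers all isoparametric submanifolds of spheres and their focal manifolds. Combining it with the restrictions found in \cite{Kulkarni} and \cite{Totaro}, we get the following statement. For isoparametric hypersurfaces it is known from \cite{GH}.

\begin{cor}\label{euler}
In the situation of Theorem \ref{main} we have $\chi(L)\geq0$. If $\chi(L)>0$, then the odd rational Betti numbers of $L$ vanish.
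\end{cor}

On a round sphere we can describe the whole complex quotient. Let $\F$ be a singular Riemannian foliation with closed leaves on the unit sphere of a Euclidean space $V$, and extend it to $V$ by homotheties. The algebra of polynomials that are constant on the leaves is finitely generated (\cite{LR}). Let $X_\C$ be the complex affine variety it defines, and let $\sigma:V_\C\to X_\C$ be the quotient map. Put
$$\HH=\{x+ih\in V_\C : h \text{ is orthogonal to the leaf through } x\}.$$
For the orbits of a representation, $\HH$ is the zero set of the moment map, and the next result is a form of the theorem of Kempf and Ness (\cite{KN}, \cite{Schwarz}).

\begin{thm}\label{kn}
The restriction $\sigma:\HH\to X_\C$ is proper and surjective. Two points $x+ih$ and $x'+ih'$ of $\HH$ have the same image if and only if $x+th$ and $x'+th'$ lie in the same leaf for all $t\in\R$.
\end{thm}

Thus $X_\C$ is the space of projected horizontal geodesics of $V/\F$. This is a singular counterpart of the adapted complex structure on a tangent bundle (\cite{LS}, \cite{GS}). In codimension one we obtain explicit equations.

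\begin{cor}\label{cm}
Let $F$ be the Cartan--M\"unzner polynomial of an isoparametric hypersurface $L=\{|x|=1,\ F(x)=c\}$ of positive dimension. Then the complex variety $\{\la z,z\ra=1,\ F(z)=c\}$ is smooth and diffeomorphic to $TL$.
\end{cor}

It matters in Theorem \ref{main} that $L$ is a leaf. Being algebraic and taut is not enough.

\begin{ex}
The projective closure of the Clifford torus is given by $2(x_1^2+x_2^2)=x_0^2=2(x_3^2+x_4^2)$. It has four singular points, all in the hyperplane $x_0=0$. A generic M\"obius transformation of $S^3$ moves them off this hyperplane. The image of the torus is then a taut algebraic surface with singular Zariski closure.
\end{ex}

We have not seen the existence problem for leaves posed separately in print. It is the part of Totaro's problem that is settled here, and we make no claim about general manifolds of non-negative curvature. Our proofs leave open two further cases.

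\begin{quest}
Does every compact taut submanifold of a sphere have some good complexification?
\end{quest}

\begin{quest}
Does every closed leaf of a singular Riemannian foliation on a closed manifold with an entire Grauert tube have a good complexification?
\end{quest}

Section \ref{secgeneral} collects properties of basic functions and shows that the Zariski closure of a leaf is smooth (Proposition \ref{smooth}). Section \ref{secmain} proves Theorem \ref{main}, assuming a lower bound for the complexified heat flow of a submanifold (Proposition \ref{growth}). This bound takes the place of the convexity used by Kempf and Ness. Theorem \ref{kn} and Corollary \ref{cm} are proved in Section \ref{secsphere}. Appendix \ref{applaplace} contains the form of Laplace's method that we need, and Appendix \ref{appheat} contains the proof of the lower bound.

\section{General structure of complexified leaves}\label{secgeneral}

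\subsection{Foliations and averaging}
A singular Riemannian foliation is a partition of a Riemannian manifold into connected submanifolds, the leaves, with two properties (\cite{Molino}). First, a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. Second, the smooth \emph{vertical} vector fields, those everywhere tangent to the leaves, span the tangent spaces of all leaves.

We always assume that the leaves are closed. A function is \emph{basic} if it is constant on the leaves. On a complete manifold the distance from a leaf is basic. On a compact manifold we write $f\mapsto[f]$ for the orthogonal projection of $L^2$ onto the basic functions. It is given by averaging over the leaves, so it commutes with multiplication by bounded basic functions. We will use the following result.

\begin{thm}[\cite{LR}, \cite{LMR}]\label{average}
On a normal homogeneous space, the operator $f\mapsto[f]$ preserves smooth functions and commutes with the Laplacian.
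\end{thm}

In \cite{LR} this is proved on any compact manifold, provided that the mean curvature field of the regular leaves is basic. That hypothesis is verified in \cite{ARisom} for round spheres and in \cite{LMR} for all normal homogeneous spaces.

It follows that the components of a basic $L^2$-function in the eigenspaces of the Laplacian are basic. The same is true for the Riemannian measure $\delta_N$ of a leaf $N$. Indeed, $\delta_N$ is a weak limit of multiples of characteristic functions of tubes around $N$. These functions are basic, and the eigenspaces are finite-dimensional.

\subsection{Basic representative functions}
For the rest of this section, $\F$ is a foliation as above on a compact connected Lie group $G$ of dimension $n$ with a bi-invariant metric. We trivialize $TG$ and $TG_\C$ by left translations. We extend the scalar product of $\g$ to a complex \emph{bilinear} form $\la\,,\ra$ on $\g_\C$.

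Let $R$ be the algebra of real representative functions on $G$. It is the sum of the eigenspaces of the Laplacian, and $R\otimes\C$ is the coordinate ring of $G_\C$. We call the elements of $R\otimes\g$ \emph{algebraic} vector fields. Functions and vector fields of this kind extend holomorphically to $G_\C$, and we denote the extensions by the same letters. Let $A\subset R$ be the subalgebra of basic functions. By Theorem \ref{average}, $[R]=A$.

\begin{lem}\label{algebra}
The algebra $A$ is Noetherian. It is $C^\infty$-dense in the smooth basic functions and it separates the leaves. The algebraic vertical vector fields span the tangent spaces of all leaves.
\end{lem}

\begin{proof}
The first claim is Hilbert's argument: an ideal $I\subset A$ satisfies $[IR]=I$, and $R$ is Noetherian. The eigenfunction expansion of a smooth basic function converges in $C^\infty$ and has its terms in $A$. Suitable functions of the distance from a leaf are smooth and basic. Hence $A$ separates the leaves.

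Choose $f_1,\dots,f_k\in A$ whose differentials generate the $R$-module spanned by $dA$. Let $\mathcal V$ be the kernel of the map
$$R\otimes\g\to R^k,\qquad \zeta\mapsto(\zeta f_1,\dots,\zeta f_k).$$
The flow of any $\zeta\in\mathcal V$ preserves all functions in $A$, so $\zeta$ is vertical. The ring $\hat R$ of formal Taylor series at a point $g\in G$ is the completion of $R$ at $g$, and therefore it is flat over $R$. Thus the Taylor series at $g$ of a smooth vertical field lies in $\mathcal V\otimes_R\hat R$. In particular, its value at $g$ is the value of an element of $\mathcal V$.
\end{proof}

\begin{lem}\label{jet}
For every leaf $L$ there is $f\in A$ such that, at each point of $L$, the gradient of $f$ vanishes and the Hessian of $f$ is the orthogonal projection onto the normal space of $L$.
\end{lem}

\begin{proof}
Let $\mathfrak m\subset A$ be the ideal of functions vanishing on $L$. Since $A$ is Noetherian and $A/\mathfrak m=\R$, the quotient $A/\mathfrak m^3$ is finite-dimensional. Elements of $\mathfrak m^3$ have trivial $2$-jets along $L$. So the $2$-jets along $L$ of elements of $A$ form a finite-dimensional space, which is closed under uniform convergence. By Lemma \ref{algebra}, this space contains the $2$-jet of every smooth basic function. Apply this to a smooth basic function that equals $\frac12 d(L,\cdot)^2$ near $L$.
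\end{proof}

\subsection{The Zariski closure of a leaf}
Let $L$ be a leaf of dimension $m$, and let $Y$ be its Zariski closure in $G_\C$. Every element of $A$ is constant on $Y$. Take $f$ as in Lemma \ref{jet} and an orthonormal basis $e_1,\dots,e_n$ of left-invariant fields. Let $P(z)$ be the endomorphism of $\g_\C$ with entries $(e_ae_bf)(z)$.

\begin{prop}\label{smooth}
The variety $Y$ is smooth and connected, it has dimension $m$, and $Y\cap G=L$. For every $z\in Y$, the map $P(z)$ is a symmetric idempotent with kernel $T_zY$.
\end{prop}

\begin{proof}
The algebraic equations
$$e_bf=0,\qquad P^2=P=P^t,\qquad \operatorname{tr}P=n-m$$
hold on $L$, hence on $Y$. So the Zariski tangent space of $Y$ at $z$ is contained in $\ker P(z)$, which has dimension $m$. On the other hand, each irreducible component of $Y$ contains a non-empty open subset of the totally real manifold $L$, so it has dimension at least $m$. Thus $Y$ is smooth of pure dimension $m$, with $T_zY=\ker P(z)$. Every component of $Y$ meets the connected set $L$, so $Y$ is connected. Finally, $Y\cap G=L$ because $A$ separates the leaves.
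\end{proof}

\section{The main argument}\label{secmain}

We prove Theorem \ref{main}. After passing to a finite cover of $G$ and replacing $H$ by its preimage, we may assume that $G$ is the product of a torus and a simply connected group. We first treat the case $M=G$, with the notation of Section \ref{secgeneral}.

Every $z\in G_\C$ is uniquely of the form $g\exp(ih)$ with $g\in G$ and $h\in\g$. Put $\varphi(z)=|h|^2$. This is a smooth proper function. It equals $d(o,zo)^2$, where $o$ is the base point of the non-positively curved symmetric space $G_\C/G$. The geodesic $s\mapsto g\exp(ish)o$ arrives at $zo$ with velocity $z_*(ih)$. Hence the first variation formula gives
\begin{equation}\label{dphi}
d\varphi_z(v)=2\im\la h,v\ra,\qquad v\in\g_\C.
\end{equation}

Let $z=g\exp(ih)$ be a critical point of $\varphi|_Y$. Our aim is to show that $h=0$. Since $T_zY$ is a complex subspace, \eqref{dphi} shows that $\la h,v\ra=0$ for all $v\in T_zY$. By Proposition \ref{smooth}, this means that $P(z)h=h$.

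We claim that $h$ is orthogonal to the leaf $N$ through $g$. Let $\zeta$ be an algebraic vertical field, and consider the holomorphic function
$$\Psi:Y\times\g_\C\to\C,\qquad
\Psi(y,w)=\big\la P(y)w,\ \zeta\big(y\exp(P(y)w)\big)\big\ra .$$
For $(y,w)\in L\times\g$, the curve $t\mapsto y\exp(tP(y)w)$ is a geodesic normal to $L$, with constant left-trivialized velocity $P(y)w$. It is orthogonal to all leaves, so $\Psi(y,w)=0$. Now $L\times\g$ is a totally real submanifold of maximal dimension in the connected complex manifold $Y\times\g_\C$. Therefore $\Psi$ vanishes identically. Evaluating at $(z,-ih)$, we get $\la h,\zeta(g)\ra=0$. The claim follows from Lemma \ref{algebra}.

Let $p_\tau$ be the heat kernel of $G$ based at the identity. Its expansion in characters converges locally uniformly on $G_\C$, and so it defines a holomorphic class function there (\cite{Hall}). Consider the heat flow of $\delta_N$,
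$$u_\tau(w)=\int_N p_\tau(y^{-1}w)\,dy,\qquad w\in G_\C .$$
We have $u_\tau=\sum_\lambda e^{-\tau\lambda}\nu_\lambda$ on $G_\C$, where $\nu_\lambda$ is the component of $\delta_N$ in the eigenspace with eigenvalue $\lambda$. We have seen after Theorem \ref{average} that each $\nu_\lambda$ lies in $A$. Hence $u_\tau$ is constant on $Y$. For any point $x\in L$ we obtain
\begin{equation}\label{upper}
|u_\tau(z)|=u_\tau(x)\leq \operatorname{vol}(N)\,p_\tau(1)=O(\tau^{-n/2})
\qquad\text{as }\tau\to0 .
\end{equation}

We compare this with the following estimate, which is proved in Appendix \ref{appheat} and does not involve the foliation. It is a pointwise instance of the principle that the complexified heat flow detects conormal directions, see \cite{GLS}.

\begin{prop}\label{growth}
Let $N\subset G$ be a closed submanifold of dimension $d$, let $g\in N$, and let $h$ be normal to $N$ at $g$. Then there is $c>0$ such that, for all small $\tau>0$,
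$$\Big|\int_N p_\tau\big(y^{-1}g\exp(ih)\big)\,dy\Big|\ \geq\ c\,\tau^{(d-n)/2}e^{|h|^2/4\tau}.$$
\end{prop}

Together with \eqref{upper} this forces $h=0$. So the critical set of the proper function $\varphi|_Y$ is $Y\cap G=L$. At a point $x\in L$ we have $T_xY=T_xL\oplus iT_xL$, and the Hessian of $\varphi$ is positive definite on the second summand. By Morse--Bott theory, the pair $(Y,L)$ is diffeomorphic to $(TL,L)$. This proves the theorem for $M=G$.

Now let $\pi:G\to M=G/H$ be the projection, and let $L\subset M$ be a leaf. The components of the preimages of leaves form a singular Riemannian foliation of $G$ with closed leaves. The set $\tilde L=\pi^{-1}(L)$ is a finite union of such leaves. Their Zariski closures are pairwise disjoint, since $A$ separates the leaves. Hence the Zariski closure $\tilde Y$ of $\tilde L$ is smooth, $\tilde Y\cap G=\tilde L$, and $\tilde L\subset\tilde Y$ is a homotopy equivalence.

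The variety $\tilde Y$ is invariant under $H$, hence under $H_\C$. It is therefore the preimage of a smooth closed subvariety $Z\subset M_\C$ under the principal bundle $G_\C\to M_\C$. This subvariety is the Zariski closure of $L$. It is defined over $\R$, and its set of real points is $Z\cap M=L$. We have a map from the principal $H$-bundle $\tilde L\to L$ to the principal $H_\C$-bundle $\tilde Y\to Z$. It is a homotopy equivalence on the total spaces and on the structure groups. Hence $L\subset Z$ is a homotopy equivalence, and Theorem \ref{main} is proved.

\section{The spherical case}\label{secsphere}

In this section $\F$ is the foliation of $V$ from Theorem \ref{kn}, and $A$ denotes the algebra of basic polynomials on $V$. We write $L_x$ for the leaf through $x$. By \cite{LR}, averaging is an $A$-linear projection $\R[V]\to A$ which commutes with the Laplacian. Moreover, $A$ separates the leaves and is generated by finitely many homogeneous polynomials $\rho_1,\dots,\rho_k$ of positive degree. We identify $\sigma$ with $(\rho_1,\dots,\rho_k)$. As in Lemma \ref{algebra}, the polynomial vertical fields span the tangent spaces of the leaves.

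\subsection{Horizontal planes}
A point $x+ih$ belongs to $\HH$ if and only if
\begin{equation}\label{plane}
\la w,\zeta(w')\ra=0\qquad\text{for all } w,w'\in\operatorname{span}(x,h)
\end{equation}
and all polynomial vertical fields $\zeta$. The condition is clearly sufficient. Conversely, let $h$ be orthogonal to $L_x$. Along the line $x+th$, both $h$ and the position vector are orthogonal to the leaves. By homothety invariance, \eqref{plane} holds for $w'=sx+th$ with $s>0$. Being polynomial in $w'$, it holds on the whole span. In particular, $\HH$ is closed and invariant under multiplication by complex scalars.

\begin{lem}\label{gradient}
If $z\in V_\C$ and $\bar z=\nabla f(z)$ for some $f\in A\otimes\C$, then $z\in\HH$.
\end{lem}

\begin{proof}
For $y\in V$ and $f\in A$, the gradient $\nabla f(y)$ is orthogonal to $L_y$. So \eqref{plane} holds for all linear combinations $w,w'$ of $y$ and $\nabla f(y)$. This identity is polynomial in $y$, in $f$ and in the coefficients, so it persists for complex values. For the given $z$ and $f$, the complex span of $z$ and $\nabla f(z)$ contains $\re z$ and $\im z$.
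\end{proof}

\subsection{The complex quotient} {\it Proof of Theorem \ref{kn}.}
Let $z=x+ih$ and $z'=x'+ih'$ be points of $\HH$. If $x+th$ and $x'+th'$ lie in the same leaf for all real $t$, then $\rho_j(x+th)=\rho_j(x'+th')$ as polynomials in $t$. Setting $t=i$ gives $\sigma(z)=\sigma(z')$.

Conversely, assume that $\sigma(z)=\sigma(z')$. We claim that $h$ and $h'$ lie in the same leaf. We may assume that $|h|\geq|h'|$ and $h\neq0$.

The polynomials $w\mapsto\int_{L_h}\la y,w\ra^j\,dy$ are basic. To see this, note that the integral operator on the unit sphere with kernel $\la y,w\ra^j$ commutes with $O(V)$. It acts by a scalar on each eigenspace of the Laplacian, so it preserves basic functions. It remains to approximate the measure of the leaf by tubes, as in Section \ref{secgeneral}. Consequently the entire function
$$v_\lambda(w)=\int_{L_h}e^{-i\lambda\la y,w\ra}\,dy,\qquad\lambda>0,$$
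takes the same value at $z$ and at $z'$.

On $L_h$, the phase $\psi(y)=-i\la y,z\ra$ has real part $|h|^2-\frac12|y-h|^2$. It is stationary at $y=h$ by \eqref{plane}. By Lemma \ref{laplace}, $\lambda^{-1}\log|v_\lambda(z)|$ converges to $|h|^2$ as $\lambda\to\infty$. Estimating $v_\lambda(z')$ by the modulus of its integrand, we get
$$|h|^2\ \leq\ \max_{y\in L_h}\la y,h'\ra\ \leq\ |h|\,|h'|\ \leq\ |h|^2 .$$
Hence $h'\in L_h$, as claimed. Now apply the claim to $(t+i)z$ and $(t+i)z'$. These points lie in $\HH$, have the same image, and have imaginary parts $x+th$ and $x'+th'$. This proves the statement about the fibers.

Taking $z'=0$, we see that the homogeneous polynomials $\rho_j$ have no common zero on the closed cone $\HH$ other than the origin. Therefore $\sigma|_\HH$ is proper.

It remains to show that $\sigma(\HH)$ is dense. The map $\sigma:V_\C\to X_\C$ is onto, because averaging shows that a maximal ideal of $A\otimes\C$ generates a proper ideal of $\C[V]$. Let $r$ be the maximal rank of $d\sigma$. We may assume that the gradients of $\rho_1,\dots,\rho_r$ are independent at some real point. Their Gram determinant $b$ is then non-zero. It belongs to $A$, since the Laplacian preserves $A$ and $2\la\nabla f,\nabla f'\ra=\Delta(ff')-f\Delta f'-f'\Delta f$.

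On $\{b\neq0\}$ the map $\sigma$ has constant rank. So its fiber over a point $q\in X_\C$ with $b(q)\ne0$ is a non-empty closed submanifold, whose tangent spaces are the kernels of $d\sigma$. At a point $z$ of minimal Hermitian norm in this fiber, $\bar z$ is a linear combination of the $\nabla\rho_j(z)$. By Lemma \ref{gradient}, $z\in\HH$. Thus $\sigma(\HH)$ contains $\{b\neq0\}$, which is dense in the irreducible variety $X_\C$. \qed

\subsection{Codimension one} {\it Proof of Corollary \ref{cm}.}
Let $\ell$ be the degree of $F$. A basic polynomial is determined by its restriction to a normal plane of $L$, and this restriction is invariant under the dihedral group of order $2\ell$. Hence $A$ is generated by $\la z,z\ra$ and $F$. The Gram determinant of these two functions is $4\ell^2(\la z,z\ra^\ell-F^2)$. Since $|c|<1$, the variety $W$ in the statement is smooth, and it is a fiber of $\sigma$.

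The function $|z|^2=1+2|\im z|^2$ is proper on $W$. Its critical points lie in $\HH$ by Lemma \ref{gradient}. They have the same image under $\sigma$ as the points of $L$, so they lie in $L$ by Theorem \ref{kn}. As in Section \ref{secmain}, it follows that $W$ is diffeomorphic to $TL$. \qed

\appendix

\section{Laplace's method with a complex phase}\label{applaplace}

We need the following standard fact in a form that excludes cancellation.

\begin{lem}\label{laplace}
Let $a$ and $\psi$ be smooth complex functions near $0\in\R^d$. Assume that $a(0)\neq0$, that $d\psi(0)=0$, and that the Hessian of $\re\psi$ at $0$ is negative definite. Then, for every sufficiently small neighborhood $U$ of $0$, the expression
$$\lambda^{d/2}e^{-\lambda\psi(0)}\int_U a\,e^{\lambda\psi}$$
has a non-zero limit as $\lambda\to\infty$.
\end{lem}

\begin{proof}
On a small $U$ we have $\re(\psi(y)-\psi(0))\leq-c|y|^2$ for some $c>0$. Substitute $y=\eta/\sqrt\lambda$. By dominated convergence the limit is
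$$a(0)\int_{\R^d}e^{-\la\eta,Q\eta\ra/2}\,d\eta,$$
where $-Q$ is the Hessian of $\psi$ at $0$. The real part of $Q$ is positive definite, so the square of this Gaussian integral is $(2\pi)^d/\det Q\neq0$.
\end{proof}

\section{The complexified heat kernel}\label{appheat}

We prove Proposition \ref{growth}. After a left translation we may assume that $g=1$. Choose a maximal torus $T\subset G$ whose Lie algebra $\ft$ contains $h$. Let $\Gamma\subset\ft$ be the kernel of the exponential map. For $\xi\in\ft_\C$ put
$$D(\xi)=\prod_{\alpha>0}\sin\frac{\alpha(\xi)}2,\qquad
j(\xi)=\prod_{\alpha>0}\frac{\sin(\alpha(\xi)/2)}{\alpha(\xi)/2},$$
where $\alpha$ runs through the positive real roots. We use the classical formula (\cite{Urakawa}, \cite{Hall2})
\begin{equation}\label{heat}
p_\tau(\exp\xi)=c_\tau\sum_{\gamma\in\Gamma}j(\xi+\gamma)^{-1}\,e^{-\la\xi+\gamma,\xi+\gamma\ra/4\tau}.
\end{equation}
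Here $c_\tau=(4\pi\tau)^{-n/2}e^{\kappa\tau}$, with a constant $\kappa$ depending only on $G$. By analytic continuation, \eqref{heat} holds for all $\xi\in\ft_\C$ with $D(\xi)\neq0$.

For $w\in G_\C$ with semisimple part $w_s$, define
$$\mu(w)=\min\{\re\la\xi,\xi\ra:\ \xi\in\ft_\C,\ \exp\xi\text{ is conjugate to }w_s\}.$$
The operator $\ad(ih)$ has real eigenvalues. Hence $\exp:\g_\C\to G_\C$ is biholomorphic near $ih$, and its Jacobian at $ih$ is $j(ih)^2>0$. Let $J$ be the holomorphic square root of the Jacobian near $ih$ with $J(ih)=j(ih)$.

\begin{lem}\label{estimates}
The following estimates hold for $0<\tau\leq1$.
\begin{enumerate}
\item For every $w_0\in G_\C$ and $\epsilon>0$, we have $p_\tau(w)=O\big(e^{(\epsilon-\mu(w_0))/4\tau}\big)$, uniformly for $w$ near $w_0$.
\item There is $\delta>0$ such that, uniformly for $\Xi\in\g_\C$ near $ih$,
$$p_\tau(\exp\Xi)=c_\tau J(\Xi)^{-1}e^{-\la\Xi,\Xi\ra/4\tau}+O\big(e^{(|h|^2-\delta)/4\tau}\big).$$
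\end{enumerate}
\end{lem}

\begin{proof}
All functions in the statement depend only on the conjugacy class of the semisimple part of their argument. This class varies continuously in the quotient of $T_\C$, or of $\ft_\C$, by the Weyl group. So it suffices to estimate $p_\tau(\exp\xi)$ for $\xi$ near a given point $\xi_0\in\ft_\C$.

For every ball $B$ around $\xi_0$ there are a smaller ball $B'$ and a constant $C$ such that
\begin{equation}\label{divide}
\sup_{B'}|u|\leq C\sup_B|Du|
\end{equation}
for all holomorphic functions $u$ on $B$. Indeed, choose a small circle around $\xi_0$ in a complex line which avoids the zeros of $D$. Then apply the maximum principle to the discs bounded by its nearby translates.

Since $D(\xi+\gamma)=\pm D(\xi)$, multiplication by $D$ turns each factor $j(\xi+\gamma)^{-1}$ in \eqref{heat} into a fixed polynomial in $\xi+\gamma$, up to sign. Moreover,
$$\re\la\xi+\gamma,\xi+\gamma\ra=|\re\xi+\gamma|^2-|\im\xi|^2$$
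grows quadratically in $\gamma$. If $\exp\xi_0$ is conjugate to the semisimple part of $w_0$, then all these numbers are at least $\mu(w_0)-\epsilon/2$ on a small ball $B$. Now (1) follows from \eqref{divide}.

For (2) take $\xi_0=ih$. The term with $\gamma=0$ is holomorphic near $\xi_0$, hence so is the sum of the other terms. For these terms $\re\la\xi_0+\gamma,\xi_0+\gamma\ra=|\gamma|^2-|h|^2$. The same argument gives (2) for any positive $\delta$ smaller than $\min_{\gamma\neq0}|\gamma|^2$.
\end{proof}

\begin{lem}\label{strict}
If $k\in G$ and $k\neq1$, then $\mu(k\exp(ih))>-|h|^2$.
\end{lem}

\begin{proof}
Let $w=k\exp(ih)$, and let $\exp(a+ib)$ be conjugate to $w_s$, with $a,b\in\ft$. We have to show that $|a|^2-|b|^2>-|h|^2$. Consider the action of $w$ on $G_\C/G$. The $l$-th power of a unipotent element moves $o$ by $O(\log l)$. By this fact and subadditivity,
$$|b|=\lim_{l\to\infty}\tfrac1l\,d(o,w^lo)\ \leq\ \tfrac12\,d(w^{-1}o,wo)\ \leq\ d(o,wo)=|h|.$$
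So we are done unless $a=0$ and $|b|=|h|$. In that case $o$ is the midpoint of the segment from $w^{-1}o=\exp(-ih)o$ to $wo=\exp(i\Ad_kh)o$. Thus $\Ad_kh=h$. Then $w$ is semisimple, with elliptic part $k$ and hyperbolic part $\exp(ih)$. Since $a=0$, the elliptic part is trivial, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
For $y\in G$ near $1$, write $y^{-1}\exp(ih)=\exp\Xi(y)$ with $\Xi(1)=ih$. Put $\psi(y)=-\la\Xi(y),\Xi(y)\ra$. We compute the $2$-jet of $\psi$ at $1$.

For small $\xi,\eta\in\g$, the formulas for the gradient and the Hessian of the squared distance in $G$ give
$$\big|\log(\exp(-\eta)\exp\xi)\big|^2=\la\xi,\xi\ra-2\la\eta,\xi\ra+\la\eta,B_\xi\eta\ra+O(|\eta|^3),$$
where $B_\xi=\frac{\ad\xi}2\coth\frac{\ad\xi}2$. We continue this identity analytically in $\xi$ along the segment from $0$ to $ih$, on which $\exp$ is locally biholomorphic. The result is
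$$\psi(\exp\eta)=|h|^2+2i\la\eta,h\ra-\la\eta,B_{ih}\eta\ra+O(|\eta|^3).$$
The function $\frac s2\coth\frac s2$ is even and at least $1$ on $\R$. Hence $B_{ih}$ is real, symmetric and positive definite. So $\re\psi$ has a non-degenerate local maximum at $1$ on $G$, and therefore also on $N$. Since $h$ is normal to $N$, the function $\psi|_N$ is stationary at $1$.

Let $U$ be a small open neighborhood of $1$ in $N$. We apply Lemma \ref{estimates}(2), and Lemma \ref{laplace} with $\lambda=1/4\tau$. They show that the modulus of the integral over $U$ is asymptotic to a positive multiple of $\tau^{(d-n)/2}e^{|h|^2/4\tau}$. By Lemma \ref{strict}, Lemma \ref{estimates}(1) and compactness, the integral over $N\setminus U$ is $O\big(e^{(|h|^2-\delta')/4\tau}\big)$ for some $\delta'>0$. The proposition follows.
\end{proof}

\end{document}
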